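# Viable anisotropic stars with a Bose–Einstein density profile in f(T) gravity: complete classification and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anisotropic stars with the Bose–Einstein density profile $\rho=a\sin(kr)/(kr)$ and the bag-type equation of state $p_r=w(\rho-\rho_s)$ in $f(T)$ gravity. Earlier work tested this model at a few parameter values and only for linear $f$. For linear $f$ we determine all parameters for which the energy, causality, cracking and adiabatic-index conditions hold. These conditions reduce to $w\le1$, $kR<2$ and three explicit inequalities. A star of mass $M$ and radius $R$ can be modelled if and only if $M/R\le u_*\simeq0.434$. For the MIT slope $w=1/3$ the threshold is $0.293$. The corresponding maximum masses are $0.119\,\rho_s^{-1/2}$ and $0.069\,\rho_s^{-1/2}$, and all four limits are attained. We then construct viable stars, joined to the true vacuum exterior, for every smooth nonlinear $f$ with an Einstein limit. The same compactness thresholds hold there in the limit of large radius. In quadratic $f(T)$ gravity we also obtain viable stars on whose surface $f_T$ lies anywhere between $0.79$ and $1.57$.

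## 1 Introduction

Compact stars bring together strong gravity and matter above nuclear density, and so they test both general relativity (GR) and its extensions. At such densities the radial pressure $p_r$ and the tangential pressure $p_t$ need not agree [1, 2]. A common way to model this anisotropy is to prescribe the density and a radial equation of state (EoS), and to obtain $p_t$ from the field equations [3, 4]. The solution is then tested against the energy conditions, causality and the cracking criterion [5, 6]. Ivanov [7] showed that most of these tests follow from a few differential inequalities, which still have to be checked at every radius.

Dark matter suggests a natural profile. A self-gravitating Bose–Einstein condensate in the Newtonian Thomas–Fermi regime has density proportional to $\sin(kr)/(kr)$ [8]. Sarkar et al. [9] combined this profile with a bag-type EoS in GR and reported configurations that pass the usual tests.

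Teleparallel gravity describes gravitation by torsion, and $f(T)$ gravity is its simplest extension. Stars in this theory were considered in [10]. In the covariant formulation [11], isotropic stars have been computed numerically for quadratic $f$ [12, 13], and the vacuum is known to differ from the Schwarzschild one [14]. Das, Rudra and Chattopadhyay [15] carried the Bose–Einstein model over to $f(T)$ gravity. They used a tetrad that allows only linear $f$, and examined five values of $k$ graphically.

These works leave open which parameters give a viable star, how massive and compact such a star can be, and whether the model survives for nonlinear $f$. In this work we settle the first two questions for linear $f$ and answer the third affirmatively. The main tool is a monotonicity property of the tangential sound speed, which turns conditions at every radius into conditions at no more than three radii. To our knowledge this property and the resulting limits are new. Unless cited, all decimals below are values or brackets of explicit elementary expressions.

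Section 2 gives the field equations. Sections 3 and 4 treat the interior and the exterior. Section 5 derives necessary conditions and upper limits. Section 6 proves sufficiency and sharpness (Results 1 and 2). Section 7 deals with nonlinear $f$ (Result 3), and Section 8 concludes.

## 2 Basic equations of f(T) gravity

With $G=c=1$, the action is $\int d^4x\,e\,[f(T)/16\pi+\mathcal L_{\rm matter}]$. We assume that $f$ is smooth, with $f(0)=0$ and $f_T(0)=1$. Thus there is no cosmological term, and the coefficient of $T$ is absorbed into Newton's constant. The linear theory is $f=T$, which is equivalent to GR.

We take

$$ds^2=e^{\zeta(r)}dt^2-e^{\eta(r)}dr^2-r^2d\Omega^2 ,$$

with the diagonal tetrad and the inertial spin connection for which flat space has no torsion [11, 12]. This choice places no restriction on $f$. The condition $f_{TT}=0$ in [15] comes from omitting the spin connection. Put

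$$y=e^{-\eta/2},\quad \psi=\frac{1-y}{r},\quad g=\frac{y\zeta'}2,\quad F=f_T,\quad q=r^2F\psi .$$

The torsion scalar [12] is $T=-\tau$, where $\tau=2\psi(2g-\psi)$. Varying the reduced Lagrangian $\frac14r^2e^{(\zeta+\eta)/2}f$ in $\eta$ and $\zeta$ gives

$$4\pi p_r=-\frac f4-F\psi g+\frac{Fy(g-\psi)}r,\qquad yq'=r^2\Big(4\pi\rho-\frac f4-F\psi g\Big).$$

The remaining field equation is equivalent to the conservation law

$$p_t=p_r+\frac r2p_r'+\frac r4(\rho+p_r)\zeta' .\tag{2.1}$$

With $E=f-2Tf_T$ and $y/r=1/r-\psi$, the first two equations become

$$F(g-\psi)=r\Big(4\pi p_r+\frac E4\Big),\qquad q'=\frac{4\pi r^2(\rho+p_r)}y-r^2\Big(4\pi p_r+\frac E4\Big).\tag{2.2}$$

Since $\tau=2\psi^2+4\psi(g-\psi)$, we also have

$$\tau F^2=\frac{2q^2}{r^4}+\frac qr(16\pi p_r+E).\tag{2.3}$$

The $\tau$-derivative of the left side minus the right side is $FyE_\tau$, where $E_\tau=F+2\tau F_\tau$. Wherever this is nonzero, (2.3) determines $\tau$ locally, and the problem is a single first-order equation for $q$.

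## 3 Solution of the field equations

Let $x=kr$, $z=x^2$ and $X=kR$, and define

$$s=\frac{\sin x}x,\quad \mu=\frac{\sin x-x\cos x}{x^3},\quad n=z\mu,\quad d=1-s,\quad \sigma=\frac s\mu,\quad\theta=\sigma-1 .$$

A subscript $R$ denotes a surface value. The model is

$$\rho=as,\qquad p_r=w(\rho-\rho_s)=aP,\qquad P=w(s-s_R),$$

with $a,w>0$ and $\rho_s=as_R$. A nonnegative density requires $X\le\pi$. We also write

$$\epsilon=\frac{4\pi a}{k^2},\quad C=\epsilon X^2,\quad\kappa=\frac CR,\quad P_0=wd_R,\quad \Pi=(1+P_0)(1+3P_0).$$

Set $\xi=r^2/R^2$, $q=4\pi ar^3\chi$, $\tau=\kappa^2\xi\hat\tau$ and $\hat E=E/\tau$. Equations (2.2) and (2.3) read

$$\begin{gathered}\hat\tau F^2=2\chi^2+\chi(4P+C\xi\hat\tau\hat E),\qquad y=1-C\xi\chi/F,\\ 2\xi\chi_\xi+3\chi=\frac{s+P}y-P-\frac14C\xi\hat\tau\hat E .\end{gathered}\tag{3.1}$$

They also give $r\zeta'/2=\epsilon zW$, with $W=(\chi+P+\frac14C\xi\hat\tau\hat E)/(Fy)$. From (2.1), $2p_t/a=2P-wn+\epsilon z(s+P)W$. The squared sound speeds are therefore $v_{sr}^2=dp_r/d\rho=w$ and

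$$v_{st}^2=\frac{dp_t}{d\rho}=\frac w2(1+\sigma)-\frac\epsilon\mu\,\partial_\xi\big[\xi(s+P)W\big].\tag{3.2}$$

These equations are smooth in the parameters $(X^2,w,\epsilon,\kappa)$, including at $X=0$ and at $\kappa=0$.

For linear $f$, and for any $f$ at $\kappa=0$, we have $F=\hat E=1$. The regular solution is then

$$y^2=D:=1-2\epsilon n,\qquad \chi=\frac{2\mu}{1+y},\qquad W=\frac{\mu+P}D ,$$

so that

$$\frac{2p_t}a=2P-wn+\frac{\epsilon G}D,\qquad G:=(s+P)(n+zP).\tag{3.3}$$

This is the GR model of [9]. It differs from the solution printed in [15], which sets $e^\zeta=e^{-\eta}$ inside the star. In the linear theory that relation forces $p_r=-\rho$. The radial pressure given in [15] also has a $1/r^2$ pole at the centre.

## 4 Matching of the interior to the vacuum exterior

For $r\ge R$ put $\upsilon=R/r$, $q=CR\chi$ and $\tau=\kappa^2\upsilon^4\hat\tau$. The vacuum equations become

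$$\hat\tau F^2=2\chi^2+C\upsilon\chi\hat\tau\hat E,\qquad y=1-C\upsilon\chi/F,\qquad \chi_\upsilon=\tfrac14C\hat\tau\hat E .\tag{4.1}$$

We take $\chi$ and $\hat\tau$ continuous at $\xi=\upsilon=1$, which is consistent because $p_r(R)=0$. Then $y$, $T$ and $\zeta'$ are continuous, and there is no surface layer.

The system (4.1) is regular at $\upsilon=0$. If $\chi_\infty$ is the value of $\chi$ there, then $y=1-M/r+O(r^{-2})$ and $\zeta'=2M/r^2+O(r^{-3})$, where

$$\frac MR=\epsilon X^2\chi_\infty,\qquad \frac M{R^2}=\kappa\chi_\infty .\tag{4.2}$$

The exterior is thus asymptotically flat with mass $M$. In the linear theory it is the Schwarzschild solution, and $\chi_\infty=\mu_R$.

We shall need to vary the parameters. Suppose that, for some parameter values, (3.1) and (4.1) have a matched solution on $0\le\xi\le1$ and $0\le\upsilon\le1$ with $F,y,E_\tau>0$. The implicit function theorem gives $\hat\tau$ as a smooth function near this solution. Near the centre, (3.1) has the form

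$$\xi\chi_\xi+\tfrac32\chi=\tfrac12s+\xi\,\mathcal N(\xi,\chi)$$

with $\mathcal N$ smooth. By Theorem 1 of Rendall and Schmidt [16], such an equation, with a positive coefficient of $\chi$ on the left, has a unique bounded solution near $\xi=0$. That solution is smooth in $\xi$ and in the parameters. Away from the centre we have regular differential equations on compact intervals. Finally, any star with a regular centre has bounded $\chi$, so it agrees with this solution near $\xi=0$, and then everywhere by local uniqueness. This proves the following.

**Continuation property.** *A matched solution with $F,y,E_\tau>0$ persists for all nearby parameter values. It is the only regular star with those values. Both $\chi_\infty$ and the function $v_{st}^2(\xi)$ depend smoothly on the parameters.*

## 5 Physical analysis of the model

We use the tests of [9, 15] and call a star **viable** if all of the following hold.

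* It has a regular centre, no horizon and no surface layer, and it is asymptotically flat.
* $0\le p_r\le p_t\le\rho$, and all three are non-increasing outward. This includes the null, weak, strong and dominant energy conditions.
* Both squared sound speeds lie in $[0,1]$, and the stability factor $v_{st}^2-v_{sr}^2$ lies in $[-1,0]$.
* The adiabatic index $\Gamma=(\rho+p_r)v_{sr}^2/p_r$ exceeds $4/3$.

The third test is

$$0\le v_{st}^2\le w\le1 .\tag{5.1}$$

Except for (5.4), Sections 5 and 6 concern the linear theory, where $u:=M/R=\epsilon n_R$.

### 5.1 Density, pressures and sound speed

Introduce $\ell=3-\sigma=2-\theta$, $\nu=\ell/z$, $b=-2\sigma_z$ and $\delta=zb$. Differentiation gives

$$\begin{gathered}s_z=-\tfrac12\mu,\quad n_z=\tfrac12\mu\theta,\quad\mu_z=-\tfrac12\nu\mu,\\ \delta=z-\sigma\ell=2\ell+2z^2\nu_z,\quad \delta_z=1-(\theta-\tfrac12)b .\end{gathered}\tag{5.2}$$

The Bessel product formula is $3\mu=\prod_j(1-z/j^2)$, where $j$ runs over the positive roots of $\tan j=j$. All of them have $j^2>20$. Hence

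$$\nu=\sum_j\frac2{j^2-z},\qquad b=\sum_j\frac{4j^2}{(j^2-z)^2},\qquad \nu(0)=\tfrac15,\quad b(0)=\tfrac25 .\tag{5.3}$$

In particular $\sigma$ decreases from 3 to 0 on $0\le x\le\pi$.

While $\theta>0$, which includes $x\le2$, $n$ increases and $d$ is a strictly convex function of $n$ with slope $\gamma:=1/\theta$. Afterwards $n$ decreases and $d$ increases. So $n/d$ decreases throughout, starting from 2. It equals $1.8304$ at $x=1.3$ and $1.5968$ at $x=2$.

At the centre, (3.1) gives $\chi=1/3$ and $W=1/3+P_0$. Therefore, **for every $f$**,

$$v_{st}^2(0)=2w-\epsilon\Pi .\tag{5.4}$$

In the linear theory, $v_{st}^2(0)\ge0$ is thus equivalent to

$$u\le u_c(X,w):=\frac{2wn_R}\Pi .$$

This inequality already excludes a horizon when $w\le1$. If $X\le1.3$, then $P_0<0.26$ and $2\epsilon n\le8P_0/\Pi<0.93$. If $X\ge1.3$, then $n\le1.831\,d_R$. Also $\epsilon\le(2-\sqrt3)/d_R$, because $2P_0/\Pi\le2-\sqrt3$. In both cases

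$$D>0.01\quad\text{throughout the star.}\tag{5.5}$$

For the rest of Section 5, profile functions are evaluated at $x=X$. Put $U=u/(1-2u)$. Equation (3.3) and its derivative give

$$\frac{2p_t(R)}a=sU-wn,\qquad 2v_{st}^2(R)=w(1+\sigma)-Q(U),\tag{5.6}$$

where

$$Q(U)=\frac{\sigma\theta}zU(1+2U)-(1+w+w\sigma)U .$$

For $\theta>0$, let $U_-$ and $U_+$ be the positive roots of the quadratics $Q=w\theta$ and $Q=w(1+\sigma)$, respectively. Put $u_\pm=U_\pm/(1+2U_\pm)$. Then $u_-<u_+$, and

$$v_{st}^2(R)\le w\iff u\ge u_-,\qquad v_{st}^2(R)\ge0\iff u\le u_+ .$$

Put $N=\Pi-4wn$, which is positive by (5.5). At $u=u_c$ we have $U=2wn/N$. Substituting this into $Q\ge w\theta$ shows that

$$u_-\le u_c\iff\Omega:=N\left[\frac1s+\frac{2n\{\gamma+w(2\gamma-1)\}}{s\Pi}\right]\le2 .\tag{5.7}$$

### 5.2 Mass–radius relation

In this subsection we assume only (5.1).

**The bound $X<2$.** The anisotropy $\Delta=p_t-p_r$ vanishes at the centre, and $\Delta'=(v_{st}^2-w)\rho'\ge0$. Hence $p_t(R)\ge0$, that is, $\sigma U\ge wz$.

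If $\theta\le0$, then $z>4$ and so $U>w$. Equation (5.6) then gives $2(v_{st}^2(R)-w)\ge U-w>0$, a contradiction.

Suppose next that $\theta>0$ and $X\ge2$. Then $n/d<1.597$, so

$$N\ge1-2.388P_0+3P_0^2>0.524 .$$

The bracket in (5.7) increases with $X$. Indeed $n$ and $\gamma$ increase, $s$ decreases, and for $d>1/2$ we have $\partial_d\ln(s\Pi)<-2+\frac23+\frac65<0$. At $X=2$ the bracket decreases with $w$, because $\gamma<1$ and $3d>1$ give

$$\partial_w\ln\{\gamma+w(2\gamma-1)\}\le\frac1{1+w}\le\partial_w\ln\Pi .$$

Its value at $X=2$, $w=1$ exceeds $3.85$. Thus $\Omega>0.524\times3.85>2$, which contradicts $u_-\le u\le u_c$. We conclude that $X<2$.

The remaining estimates use Table 1.

| $X$ | $\sigma$ | $u_c\ (w=1)$ | $u_+\ (w=1)$ | $u_c\ (w=\frac13)$ | $N/s\ (w=\frac13)$ | $\Omega\ (w=\frac13)$ |
|---|---|---|---|---|---|---|
| 1 | 2.7940 | 0.3523 | 0.2736 | 0.1646 | 0.9723 | 1.2584 |
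| 1.3 | 2.6443 | 0.4237 | 0.3404 | 0.2310 | 0.9927 | 1.4606 |
| $\pi/2$ | 2.4674 | 0.4468 | 0.3870 | | | |
| 1.685 | 2.3794 | | | 0.2925 | 1.1283 | 1.9947 |
| 1.69 | 2.3753 | | | 0.2931 | 1.1315 | 2.0056 |
| 1.92 | 2.1696 | 0.4348 | 0.4331 | | | |
| 1.93 | 2.1597 | 0.4340 | 0.4343 | | | |

*Table 1. Values of the explicit functions of Section 5.1.*

**Arbitrary slope.** For $X<2$ we have $P_0<1/\sqrt3$, so $u_c$ increases with $w$. The equation for $U_+$ can be written as

$$\frac\theta z(1+2U)=w+\frac{1+w}\sigma+\frac{w(1+1/\sigma)}U .\tag{5.8}$$

Raising $X$ lowers the left side and raises the right side. Raising $w$ raises the right side. So $u_+$ increases strictly in both variables, and it suffices to bound $\min(u_c,u_+)$ at $w=1$.

Since $\Pi$ is strictly convex in $n$, the function $u_c$ is strictly quasi-concave in $X$. By Table 1, $u_c(X,1)$ therefore decreases on $[1.92,2]$, where it meets $u_+(X,1)$ exactly once. Denote the crossing by $X_*$ and the common value by $u_*$. Using $u_+$ for $X\le X_*$ and $u_c$ for $X\ge X_*$, we obtain

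$$u\le u_*,\qquad 1.92<X_*<1.93,\qquad 0.4339<u_*<0.4344 .\tag{5.9}$$

The mass obeys $4\pi\rho_sM^2=u^3\sigma$. For $X\ge X_*$ this is at most $u_*^3\sigma(X_*)$. For $X\le X_*$ it suffices to show that $u_+^3\sigma$ increases at $w=1$. The logarithmic derivative of the right side of (5.8) in $U$ is at least $-1/(1+U)$. Differentiating (5.8) and using $U_+<3.5$ therefore gives

$$\frac{d\ln u_+}{d\ln z}\ge\frac{1+\delta/(2\theta)}{2+2U_+}\ge\frac19\Big(1+\frac\delta{2\theta}\Big).$$

Since $\sigma\ge\frac32\theta$, $\sigma>2$ and $\delta<2.1$, it follows that

$$\frac{d\ln(u_+^3\sigma)}{d\ln z}\ge\frac13+\frac\delta{6\theta}-\frac\delta{2\sigma}\ge\frac13-\frac\delta{4\sigma}>0 .$$

Hence

$$M\le\Big[\frac{u_*^3\sigma(X_*)}{4\pi\rho_s}\Big]^{1/2}\simeq0.119\,\rho_s^{-1/2}.\tag{5.10}$$

**The MIT slope.** For $w=1/3$, the inequality $n\le2d$ gives

$$\frac{d\ln u_c}{d\ln z}\ge\frac\theta2-\frac{2d(2+d)}{(3+d)(1+d)} .$$

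The right side decreases with $X$. It exceeds $0.03$ at $X=2$ and $0.27$ at $X=1.69$. So $u_c$ increases on $(0,2]$. Since $\delta/(2\sigma)<0.53$, the product $u_c^3\sigma$ increases on $(0,1.69]$.

For this slope $\Omega=(N/s)[1+u_c(5\gamma-1)]$. The second factor increases strictly, and it is below $1.48$ at $X=1.3$. The ratio $N/s$ is quasi-convex, because $N$ is convex and $s$ is concave in $n$. It equals 1 at $X=0$. By Table 1 it is therefore at most 1 on $[0,1.3]$ and non-decreasing on $[1.3,2]$.

Thus $\Omega=2$ has a unique root $X_{\rm MIT}$, which lies in $(1.685,1.69)$, and $u_-\le u_c$ holds exactly for $X\le X_{\rm MIT}$. Consequently

$$\begin{gathered}u\le u_{\rm MIT}:=u_c(X_{\rm MIT},\tfrac13)\simeq0.293,\\ M\le\Big[\frac{u_{\rm MIT}^3\sigma(X_{\rm MIT})}{4\pi\rho_s}\Big]^{1/2}\simeq0.069\,\rho_s^{-1/2}.\end{gathered}\tag{5.11}$$

### 5.3 Energy conditions

Following the idea of [7], we integrate (5.1). It shows that $p_t$ and $\rho-p_t$ are non-increasing, and that $p_t\ge p_r\ge0$. It remains to check $p_t(R)\le\rho_s$.

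If $wd\le s$, then $p_t(R)\le p_t(0)=awd\le\rho_s$. If $wd>s$, then (5.6) and (5.9) give

$$\frac{2p_t(R)}{\rho_s}=U-\frac{wn}s<U-\frac nd<3.32-1.59<2 .$$

All the energy conditions thus follow from (5.1), and the EoS parameters $p_r/\rho$ and $p_t/\rho$ lie in $[0,1]$. If $v_{st}^2>0$ throughout, then $p_t(R)<\rho_s$ strictly.

## 6 Equilibrium and stability analysis

Hydrostatic equilibrium holds by (2.1). We now control $v_{st}^2$ between the centre and the surface. Throughout this section $X<2$, $0<w\le1$ and $D>0$.

### 6.1 Stability factor

We use $n$ as the radial variable and denote $d/dn$ by a dot. From (5.2),

$$\dot s=-\gamma,\qquad\dot z=\frac{2\gamma}\mu,\qquad\dot\gamma=\frac{\gamma^3b}\mu,\qquad\ddot z=\frac{2\gamma^3(1-\nu)}{\mu^2}.$$

Define $\Psi=2\gamma D^2(w-v_{st}^2)$ and $\Xi=2\gamma D^2v_{st}^2$. Condition (5.1) says that both are nonnegative. Equation (3.3) gives

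$$\Psi=\epsilon(D\dot G+2\epsilon G)-wD^2,\qquad \dot\Psi=\epsilon D(\ddot G+4w).$$

The last bracket does not contain $\epsilon$, which is the reason for using $n$.

Put $\varpi=P/\mu\in[0,3w]$ and $\Lambda=2\theta^2+\delta$. The product rule gives

$$-\theta^3\ddot G=(1+w)\big[\Lambda-2wz\theta+(4\theta+\delta)\varpi\big]+(\sigma+\varpi)\big[w(4\theta+\delta)-2(1-\nu)\varpi\big].$$

Using $z=\delta+\sigma\ell$ and $\sigma(1-\nu)=\theta+b$, we find

$$Y:=-\theta^3(\ddot G+4w)=(1+w\ell)\Lambda-2w^2z\theta+B\varpi-2(1-\nu)\varpi^2,\tag{6.1}$$

where $B=B_0+2w(4\theta+\delta)$ and $B_0=2\theta+\delta-2b$. Since $\Xi=2w\gamma D^2-\Psi$, we obtain

$$\dot\Psi=-\epsilon D\gamma^3Y,\qquad\dot\Xi=\epsilon D\gamma^3J,\qquad J:=Y-4w\Lambda+\frac{2wb}{\epsilon\mu}.\tag{6.2}$$

We show that $e^{-z/5}Y$ and $e^{-z/5}J$ are strictly decreasing.

**Bounds on the profile.** At $z=4$, (5.2) gives

$$\ell=0.91157,\quad\nu=0.22789,\quad\nu_z=0.00853,\quad b=0.52406,\quad b_z=0.04189 .$$

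By (5.3), $\nu$ and $b$ have positive Taylor coefficients, and $b$ is log-convex. So $\nu$, $\nu_z$, $b_z$, $b_z/b$ and $zb_z-b$ all increase, and $b$ lies below its chord $0.4+0.032z$. On $0\le z\le4$ it follows that

$$\begin{gathered}0\le\ell<1,\quad z\le5\ell,\quad\tfrac15\le\nu<0.228,\quad\nu_z<0.009,\\ 0.4\le b\le0.4+0.16\ell,\quad 2\ell\le\delta\le2\ell+\tfrac12\ell^2,\\ b_z<0.042,\quad zb_z-b<-0.35,\quad b_z/b+\nu/2<\tfrac15 .\end{gathered}\tag{6.3}$$

Also $b<0.53$, so $B\ge2.9+12w$.

**The derivative.** Let $\mathcal D=\partial_z-\frac15$. Since $\ell_z=b/2$ and $\varpi_z=(\nu\varpi-w)/2$, we have

$$\mathcal D(Y-4w\Lambda)=-(c_0-c_1w+c_2w^2)+c_3\varpi+c_4\varpi^2,\tag{6.4}$$

with

$$\begin{aligned}c_0&=-\mathcal D\Lambda=\tfrac15\Lambda+(3\theta-\tfrac12)b-1,\\ c_1&=(4-\ell)c_0+\tfrac12(b\Lambda-B_0),\\ c_2&=2\theta(3-z/5),\\ c_3&=(z-2)b_z+2w(zb_z-b)+(\tfrac12\nu-\tfrac15)B+2w(1-\nu),\\ c_4&=2\nu_z-2(1-\nu)(\nu-\tfrac15).\end{aligned}$$

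By (6.3),

$$c_3\le0.084-0.7w-0.086(2.9+12w)+1.6w<-0.16,\qquad c_4<0.018 .$$

As $0\le\varpi\le3$, the terms in $\varpi$ have a nonpositive sum. For the other coefficients, (6.3) gives

$$0<c_0\le2.8-1.52\ell+0.02\ell^2\le2.8-1.5\ell,\qquad c_2\ge2(2-\ell)(3-\ell),$$

$$b\Lambda-B_0\le b(10-6\ell+2\ell^2)-4\le-0.8\ell-0.16\ell^2+0.32\ell^3\le0 .$$

Hence $c_1\le(4-\ell)c_0$, and

$$c_0-c_1w+c_2w^2\ge c_0\Big[1-\frac{(4-\ell)w}2\Big]^2+w^2\big(0.8+1.6\ell-1.7\ell^2+0.375\ell^3\big)>0 .$$

So (6.4) is negative. Moreover $\mathcal D\Lambda=-c_0<0$, and $\mathcal D(b/\mu)<0$ by the last inequality in (6.3). Therefore $\mathcal DY<0$ and $\mathcal DJ<0$, as claimed.

**Consequences.** Each of $Y$ and $J$ changes sign at most once, and only from positive to negative. By (6.2), $\Xi$ takes its minimum at the centre or at the surface.

The minimum of $\Psi$ is at $\hat x$, defined as the zero of $Y$ in $(0,X)$ if there is one, and as $X$ otherwise. This point does not depend on $\epsilon$.

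To locate it, note that the terms in $\varpi$ in (6.1) have a nonnegative sum. Hence

$$Y\ge wY_1+(1-w)\Lambda,\qquad Y_1:=(1+\ell)\Lambda-2z\theta=(1-\ell)(4\theta-3\delta).$$

By (6.3), $\Lambda\ge4$ and

$$Y_1\ge(1-\ell)(8-11.5\ell)>-0.27 .\tag{6.5}$$

Thus $Y>0$ if $w\le0.9$. Also $Y>0$ for $x\le\pi/2$, where $\ell<0.54$.

### 6.2 Adiabatic index

For $X<2$ and any $f$,

$$\Gamma=w+\frac s{s-s_R}\ge w+\frac1{d_R}>1.8 .$$

So this test is automatically satisfied. Combining it with (5.5) and Sections 5.2, 5.3 and 6.1 gives the classification.

> **Result 1.** *In the linear theory, the star with parameters $(X,w,u)$ is viable if and only if*
> $$w\le1,\qquad X<2,\qquad u\le u_c,\qquad u\le u_+,\qquad v_{st}^2(\hat x)\le w .$$
> *If $w\le0.9$ or $X\le\pi/2$, then $\hat x=X$, and the last three conditions are $u_-\le u\le\min(u_c,u_+)$.*

### 6.3 Limiting configurations and surface redshift

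We now show that the limits of Section 5.2, and all smaller compactnesses, are attained.

For $w=1/3$ and $0<X\le X_{\rm MIT}$, take $u=\min(u_c,u_+)$. These stars are viable by Result 1. Their compactness increases continuously and strictly from 0 to $u_{\rm MIT}$, since $u_c=u_-<u_+$ at $X_{\rm MIT}$. For $X<X_{\rm MIT}$ they have $\Psi>0$.

For $w=1$ and $1\le X\le X_*$, take $u=u_+$. We first check that $u_+\le u_c$, using Table 1, the quasi-concavity of $u_c$ and the monotonicity of $u_+$:

* on $[1,1.3]$, $u_c>0.35>u_+$;
* on $[1.3,\pi/2]$, $u_c>0.42>u_+$;
* on $[\pi/2,X_*]$, $u_c\ge u_*\ge u_+$, with equality only at $X_*$.

Hence $\Xi\ge0$. At the surface $\Xi=0$, so $\Psi_R=2\gamma_RD_R^2>0$. If $\hat x=X$, then $\Psi>0$ everywhere.

Otherwise $\hat x>\pi/2$. Since $n(\pi/2)/n_R>0.73$ and $D_R>0.13$, we have $D(\pi/2)\le0.27+0.73D_R<3D_R$. Integrate (6.2) from $\hat x$ to $X$, using (6.5), $\gamma\le\gamma_R<1$ and $\epsilon D\,dn=-d(D^2)/4$. This gives

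$$\Psi(\hat x)\ge2\gamma_RD_R^2-\frac{0.27}4\gamma_R^3D(\pi/2)^2>\gamma_RD_R^2(2-0.61)>0 .$$

These stars are therefore viable, and they cover $0.274\le u\le u_*$.

In either family, away from its last member, we may increase $X$ slightly at fixed $u$. Both upper bounds on $u$ then become strict, and $\Psi>0$ persists. The resulting star has $0<v_{st}^2<w$ everywhere and $p_t(R)<\rho_s$. We call such a star *strictly viable*. The length scale $k^{-1}$ is free, so we have proved the following.

> **Result 2.** *In the linear theory, a viable star of mass $M$ and radius $R$ exists if and only if $0<M/R\le u_*\simeq0.434$. With $w=1/3$, it exists if and only if $0<M/R\le u_{\rm MIT}\simeq0.293$. Below these thresholds it can be chosen strictly viable. At fixed surface density, the maximum masses are given by (5.10) and (5.11), and they are attained by the most compact stars.*

The surface redshift $z_s=(1-2u)^{-1/2}-1$ is accordingly below $1.77$, and below $0.56$ for the MIT slope.

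## 7 Viable stars for nonlinear f(T)

For nonlinear $f$, a solution with $X<2$, $w\le1$, $0<v_{st}^2<w$ and $p_t(R)<\rho_s$ is again viable, by integration of (5.1) and Section 6.2. These strict inequalities persist under small changes of the parameters. Near $X=0$ the condition on $p_t(R)$ is automatic, since $wd_R<s_R$.

**Existence.** Fix $u_1<u_*$ and $u_0\in[0,u_1]$. At $\kappa=0$ the equations are those of the linear theory. If $u_0>0$, choose a strictly viable star of compactness $u_0$ from Result 2. If $u_0=0$, choose $X=0$, $w=1/3$ and $\epsilon=1/2$, for which $v_{st}^2=1/6$.

Keep $w$ and $\epsilon$ fixed. By the continuation property and (4.2), the map

$$(X^2,\kappa)\mapsto(M/R,\ M/R^2)\tag{7.1}$$

is smooth near the chosen point. Its Jacobian there is $\epsilon\mu_R^2\theta_R/2>0$, so its image contains a neighbourhood of $(u_0,0)$. Points of this neighbourhood with positive coordinates come from $X^2>0$ and $\kappa>0$. They are viable stars if the neighbourhood is small enough. Finitely many such neighbourhoods cover $[0,u_1]\times\{0\}$.

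**Sharpness.** Suppose that viable stars with $R\to\infty$ have $M/R\ge u_2>u_*$. By (5.4), which holds for every $f$, they satisfy $\epsilon\le2w/\Pi\le2$. Hence $\kappa\to0$.

Along a subsequence, $(X,w,\epsilon)$ converges. The limit also satisfies $\epsilon\Pi\le2w$, so by (5.5) the solution of the linear theory exists for the limiting parameters. By the continuation property, $M/R$ and $v_{st}^2$ converge to the values for that solution. The limit thus has $u\ge u_2$, which forces $X,w>0$, and it obeys (5.1). This contradicts (5.9).

Both arguments apply unchanged with $w=1/3$ and the threshold $u_{\rm MIT}$.

**Strong coupling.** Take $f=T+\alpha T^2$, so that $F=1-2\alpha\tau$ and $E_\tau=3F-2$. At $X=0$, equations (3.1) and (4.1) can be solved for finite $\kappa$. The solution has $\chi=1/3$ and $y=1$, with

$$\tau F^2=\tfrac29\kappa^2\xi\ \text{ inside},\qquad \tau F^2=\tfrac29\kappa^2\upsilon^4\ \text{ outside}.$$

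On the branch $F>2/3$, the function $F$ runs monotonically from 1 at the centre to $F_R$ at the surface, and back to 1 at infinity. Since $M/R^2=\kappa/3$, the surface value is fixed by

$$(1-F_R)F_R^2=4\alpha M^2/R^4 .$$

Here $W=1/(3F)$, so (3.2) gives

$$v_{st}^2=2w-\epsilon\,\phi(F),\qquad\phi(F)=\frac{d(\tau F)}{d(\tau F^2)}=\frac1{2F}+\frac1{2(3F-2)} .$$

The function $\phi$ is decreasing, and $\phi(1)=1$. We can therefore choose $\epsilon$ with $0<v_{st}^2<w$ throughout exactly when $\frac12<\phi(F_R)<2$. This is equivalent to

$$\frac{3+\sqrt3}6<F_R<1+\frac1{\sqrt3},\qquad\text{that is,}\qquad-\frac{3+2\sqrt3}{18}<\frac{\alpha M^2}{R^4}<\frac{3+\sqrt3}{144}.\tag{7.2}$$

The continuation property applies to this solution, and the Jacobian of (7.1) is $\epsilon/9>0$. So the solution continues to viable stars of small positive compactness with the same $M/R^2$.

> **Result 3.** *Let $f$ be smooth, with $f(0)=0$ and $f_T(0)=1$.*
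>
> *(a) For every $u_1<u_*$ there is $g_0>0$ such that each pair $(M,R)$ with $0<M/R\le u_1$ and $M/R^2\le g_0$ is realised by a viable star.*
>
> *(b) For every $u_2>u_*$ there is $R_0$ such that no viable star with $R\ge R_0$ has $M/R\ge u_2$.*
>
> *(c) For $w=1/3$, statements (a) and (b) hold with $u_{\rm MIT}$ in place of $u_*$.*
>
> *(d) For $f=T+\alpha T^2$, any $w\in(0,1]$ and any fixed $M/R^2>0$ obeying (7.2), viable stars exist for all sufficiently small $M/R$.*

## 8 Discussion and conclusion

We have replaced the case-by-case testing of the Bose–Einstein bag model by a classification, and extended the model to nonlinear $f(T)$ gravity. Our findings are as follows.

(i) In the linear theory, viability is decided by the tangential sound speed at no more than three radii. For $w\le0.9$ the centre and the surface suffice. The energy conditions and the adiabatic-index test then hold automatically.

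(ii) Every viable star of the linear theory has $kR<2$, so its surface density exceeds $45\%$ of its central density. With $k$ in ${\rm km}^{-1}$, the five parameter sets of [15] have $kR$ between $3.6$ and $5.7$. They lie beyond the first zero of the density and are not viable.

(iii) The five objects studied in [15] can nevertheless be modelled, all with the MIT slope. The masses and radii quoted there give $u=0.185$, $0.155$, $0.163$ and $0.167$ for LMC X-4, Her X-1, 4U 1538-52 and SAX J1808.4-3658. Result 1 shows that $kR=1.1$ is viable for $0.135\le u\le0.187$. For Cen X-3, $u=0.240$, and $kR=1.4$ is viable for $0.213\le u\le0.249$. By Result 2, such fits exist for every compactness up to $u_{\rm MIT}$, so a successful fit is weak evidence for the profile.

(iv) The maximum compactness is $0.434$, slightly below Buchdahl's value $4/9$ for isotropic stars [17]. For the MIT EoS with $\rho_s=4B_{\rm bag}$, the maximum mass is $2.62\,M_\odot\,(60\ {\rm MeV\,fm^{-3}}/B_{\rm bag})^{1/2}$. The corresponding coefficient for isotropic quark stars is $1.96$ [18].

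(v) Linearity of $f$ is not needed. Viable stars with their true vacuum exterior exist for every smooth $f$ with an Einstein limit. In the quadratic theory, $f_T$ can exceed its Einstein value by $57\%$ at the surface.

(vi) Viability here means the static tests listed in Section 5, and we make no claim about dynamical stability. The constants $g_0$ and $R_0$ in Result 3 are not explicit. A classification at large compactness and strong coupling together remains open.
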